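# How Bosons and Fermions Take Turns: Misaligned Supersymmetry without Sectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Misaligned supersymmetry is usually formulated as a cancellation among the analytically continued degeneracies of finitely many string sectors. We replace it by theorems about the actual states, without assuming that the worldsheet theory is rational. For any tachyon-free critical closed string, we bound the local average of the number of bosons minus fermions. For heterotic strings we also prove that the surpluses really oscillate. In all non-supersymmetric rational models, and in a wide class of free-field models at arbitrary moduli, the smoothed net density is asymptotically a pure cosine with a universal phase. Exponentially large surpluses then alternate at least twice per unit level, and this rate is optimal. A weaker oscillation theorem holds for interacting irrational compactifications.

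---

# 1 Introduction: Motivation and Overview of Results

A closed string without spacetime supersymmetry has exponentially many bosons and fermions at high mass, and modular invariance ties the two populations together. Kutasov and Seiberg argued that they must nearly cancel overall when there are no physical tachyons [3], and Ref. [4] refined this global statement. Dienes described how the cancellation is arranged from level to level [1, 2]. He continued the degeneracies of each sector to a smooth function and showed that the sum of these functions, the sector average, grows more slowly than its terms. He inferred that the net degeneracies oscillate with unit wavelength, and conjectured that the sector average has no exponential growth at all. The conjecture was established for the $O(16)\times O(16)$ string in Ref. [5]. Angelantonj, Florakis and Leone then proved it for theories with finitely many characters [6].

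Two gaps remain. First, the sector average is not a count of states, and its construction requires finitely many characters. Even a circle of generic radius falls outside this framework. Second, a cancellation is an upper bound, and does not show that anything is left to oscillate.

This paper addresses both gaps. Theorem 1 establishes the cancellation for actual sums over states, in rational and irrational theories alike. Theorem 2 determines the period, phase and growth rate of the heterotic oscillation. Theorem 3 gives the optimal lower bound on the number of alternations. Theorem 4 proves oscillation for interacting compactifications. The main physical input for the last three is that a heterotic state with negative right-moving energy is always a spacetime boson.

Several of our tools are borrowed. Band-limited averages, and the critical bandwidth appearing in Theorem 1, were used for positive densities of states in Ref. [7]. Applying modular invariance twice at fixed spin follows Refs. [7, 8]. Lemma 2 adapts the lightcone argument of Ref. [9] to a signed spectrum. Gaussian smoothing as a means of counting sign changes goes back to Pólya, and was applied to functions with a spectral gap by Eremenko and Novikov [10].

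# 2 Background: Three Questions

## 2.1 What is known about a general string spectrum?

Let $a_{mn}$ be the number of bosons minus fermions with right- and left-moving worldsheet energies $(m,n)$. Physical states have $m=n$. In $D>2$ spacetime dimensions, set $\kappa=D/2-1$ and

$$F(s,t)=\sum_{m,n}a_{mn}\,e^{-2\pi(ns+mt)},\qquad \mathrm{Re}\,s,\ \mathrm{Re}\,t>0 .$$

The partition function is $Z(\tau)=(\mathrm{Im}\,\tau)^{-\kappa}F(-i\tau,i\bar\tau)$. We use three properties. The letters $K$ and $c$ denote positive constants whose values may change.

**(H1) Modular invariance.** We have $n-m\in\mathbb Z$ and $F(s,t)=s^\kappa t^\kappa F(1/s,1/t)$. The identity extends from $t=\bar s$ to all $s,t$ by analyticity.

**(H2) Growth.** There are $\alpha\ge\beta>0$ such that, for $u,v>0$,

$$\sum_{m,n}|a_{mn}|\,e^{-2\pi(nu+mv)}\le K\,h_\alpha(u)h_\beta(v),\qquad h_\alpha(u)=\begin{cases}e^{2\pi\alpha^2u},&u\ge1,\\ u^\kappa e^{2\pi\alpha^2/u},&u\le1.\end{cases}$$

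In particular, $n\ge-\alpha^2$ and $m\ge-\beta^2$. We write $C_L=4\pi\alpha$, $C_R=4\pi\beta$ and $C=C_L+C_R$.

**(H3) Stability.** We have $a_{mn}=0$ whenever $m$ and $n$ are both negative.

For critical strings built on a compact unitary internal theory, (H2) holds with $(\alpha^2,\beta^2)=(1,\frac12)$ in the heterotic case and $(\frac12,\frac12)$ in the Type II case. To see this, let $Y(u,v)$ be the trace over the unprojected Neveu–Schwarz sector (NS–NS for Type II), with no signs inserted. It obeys $Y(u,v)=(uv)^\kappa Y(1/u,1/v)$. The traces over the other sectors are modular transforms of signed versions of $Y$, so they are at most $KY$. Also $Y(u,v)\le e^{2\pi\alpha^2(u-1)}Y(1,v)$ for $u\ge1$, and similarly in $v$. Together these relations give (H2).

In these theories, two negative energies cannot differ by a nonzero integer. Hence (H3) is just the absence of physical tachyons.

## 2.2 What is special about the heterotic string?

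Heterotic spacetime fermions come from the Ramond sector, where $m\ge0$. Every state with $m<0$ is therefore a boson. Let $F_<$ be the part of $F$ with $m<0$. Factoring out the left-moving transverse oscillators gives

$$F_<(s,t)=P(s)\,Q(s,t),\qquad P(s)=\prod_{k\ge1}(1-e^{-2\pi ks})^{-2\kappa},\qquad Q(s,t)=\sum_jb_j\,e^{-2\pi(r_js-\mu_jt)} .\tag{1}$$

Here $b_j>0$ and $0<\mu_j\le\beta^2$, while $r_j\ge0$ by (H3). The transformation law of the Dedekind function reads

$$P(s)=s^\kappa e^{2\pi\gamma(1/s-s)}P(1/s),\qquad \gamma=\kappa/12\in(0,1).\tag{2}$$

We also need the tower of states built on the left-moving vacuum, and its growth rate $\beta_0\le\beta$:

$$f(t)=\sum_m a_{m,-1}\,e^{-2\pi mt},\qquad \beta_0^2=\limsup_{t\to0^+}\frac{t}{2\pi}\log|f(t)| .\tag{3}$$

We call a tachyon-free heterotic model **saturated** if $\beta_0>0$ and (H2) holds with $\alpha=1$ and $\beta=\beta_0$.

## 2.3 Which models are saturated?

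*Free-field models.* Consider a tachyon-free toroidal or orbifold compactification, at any moduli, with no spacetime fermion at $n=-1$. Then $f$ has non-negative coefficients. It counts, among other states, the invariants of a finite group in the Fock space of eight bosons and eight fermions. This space has central charge 12, and a finite projection does not change its exponential growth. Thus $\beta_0^2=\frac12$ and the model is saturated. An example is the $O(16)\times O(16)$ string on a torus with arbitrary metric and $B$-field.

*Rational models.* Every non-supersymmetric tachyon-free rational heterotic model is saturated. Let $-\beta^2$ be the lowest $m$ with a nonzero net degeneracy. Write $F$ as a sum of products with as few terms as possible. The left and right factors then form vector-valued modular forms of weight $-\kappa$, with poles of order at most $1$ and $\beta^2$. Their Hardy–Ramanujan asymptotics [11] give (H2).

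If the right factors had no poles, their negative weight would force $F=0$. This is impossible without supersymmetry, because the states at $(m,n)=(0,-1)$ do not cancel [12]. So $\beta>0$.

Now write $F=\sum_i\chi_i(s)\psi_i(t)$, where the $\chi_i$ are the irreducible left-moving characters dressed with the transverse oscillators. As $u\to0$ we have $\chi_i(u)\sim S_{i0}u^\kappa e^{2\pi/u}$ with $S_{i0}>0$. Comparison with (H1) gives $t^\kappa f(1/t)=\sum_iS_{i0}\psi_i(t)$. The coefficients with $m<0$ on the right cannot cancel, so $\beta_0=\beta$.

*Interacting irrational models.* These need not be saturated. However, if there is no fermion at $n=-1$, the $D-2$ transverse bosons and fermions alone give

$$\beta_0^2\ge (D-2)/16 .\tag{4}$$

# 3 Misaligned Supersymmetry without Sectors: The Basic Results

## 3.1 The Locally Averaged Number of States

We average the physical spectrum against a window of bandwidth $\Omega$,

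$$\phi(x)=\int_{-\Omega}^{\Omega}\hat\phi(\omega)\,e^{-2\pi i\omega x}\,d\omega .$$

A typical choice is $\phi(x)=(\sin\pi\Omega x/\pi\Omega x)^2$, whose width is about $1/\Omega$.

**Theorem 1.** *Assume (H1)–(H3). Fix $0<\Omega<1$ and $\epsilon>0$, and put $\zeta=(\alpha+\Omega\beta)/\sqrt N$. For all large $N$ and all windows of bandwidth $\Omega$,*

$$\Big|\sum_na_{nn}\,\phi(n-N)\,e^{-2\pi\zeta(n-N)}\Big|\le\|\hat\phi\|_1\;e^{(C_L+\Omega C_R+\epsilon)\sqrt N}.\tag{5}$$

*For the $O(16)\times O(16)$ string, the exponent in this uniform bound cannot be lowered at $\Omega=\frac12,\frac13,\frac14,\dots$*

The exponential factor only regulates the sum. Across the window it equals $1+O(N^{-1/2})$. Since $C_L+\Omega C_R<C$, bosons and fermions cancel to exponential relative accuracy within a window of fixed width.

The optimality statement does not conflict with Refs. [5, 6]. The sector average discards all terms of nonzero frequency in $n$, whereas a real window retains the slowly oscillating ones.

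## 3.2 The Shape of the Boson/Fermion Oscillations

To see what survives the cancellation, consider the smoothed net density

$$\rho_W(N)=\frac1W\sum_na_{nn}\,e^{-\pi(n-N)^2/W^2}.$$

**Theorem 2.** *In a saturated heterotic model, let $W^2=\lambda\sqrt N$. As $N\to\infty$, uniformly for $\lambda$ in compact subsets of $(0,2\beta)$,*

$$\rho_W(N)=A_\lambda(N)\Big[\cos2\pi\big(N-N_*+\lambda(1+\beta)\big)+o(1)\Big],\tag{6}$$

*where*

$$N_*=\beta^2-\frac{D-2}{8},\qquad A_\lambda(N)=e^{(C-\pi\lambda+o(1))\sqrt N}>0 .$$

The terms involving $\lambda$ describe the damping and displacement caused by the Gaussian. The remaining data are intrinsic. In particular, when $\beta^2=\frac12$ the bosonic surplus peaks at

$$N\equiv\frac{6-D}{8}\pmod 1,$$

whatever the gauge group and the moduli.

The $O(16)\times O(16)$ string provides a check. Its integer levels receive two bosonic and four fermionic products of characters, and its half-integer levels receive two bosonic products. All have the same leading growth, so the bosons peak at $\frac12$, as predicted for $D=10$. Compactification on the self-dual circle gives two equally weighted copies of each tower, displaced by $0$ and $\frac14$. The peak moves to $\frac58$, as predicted for $D=9$.

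We can also remove the smoothing. For an interval $I$, write $\mathcal N(I)=\sum_{n\in I}a_{nn}$.

**Theorem 3.** *In a saturated heterotic model, fix $\epsilon>0$. For all large $N$ and all $0<L\le N$, the range $[N,N+L]$ contains at least $2L-\epsilon\sqrt N$ consecutive disjoint intervals $I$ on which $\mathcal N(I)$ alternates in sign and satisfies*

$$|\mathcal N(I)|>e^{(C-\epsilon)\sqrt N}.$$

Both constants are optimal. The exponent $C$ cannot be raised, by (H2). The coefficient $2$ cannot be raised, since the $O(16)\times O(16)$ string has only two levels per unit interval. The lower bound on $|\mathcal N(I)|$ matters at irrational moduli, where individual signs can alternate merely because bosonic and fermionic levels interleave.

## 3.3 Oscillations in Interacting Theories

Without saturation we obtain less detailed information.

**Theorem 4.** *Consider a tachyon-free heterotic model with $1+\beta_0>\sqrt{3/2}$, and fix $\epsilon>0$. For each choice of sign, there are arbitrarily large $N$ and intervals $I\subset[N,N+1]$ with*

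$$\pm\mathcal N(I)>e^{(4\pi(1+\beta_0)-\epsilon)\sqrt N}.$$

By Eq. (4), this covers every tachyon-free heterotic compactification to $D\ge3$ with no fermion at $n=-1$. The exponent $4\pi(1+\beta_0)$ is then at least $4\pi+\pi\sqrt{D-2}$. No twist gap is assumed.

# 4 Deriving the Cancellation

## 4.1 Basic Estimates

Level matching gives

$$g(z)\equiv\sum_na_{nn}e^{-2\pi nz}=\frac1i\int_{s_0}^{s_0+i}F(s,z-s)\,ds .\tag{7}$$

We write $s=u+i\xi$, $t=v+i\xi'$ and $z=s+t=\zeta+i\omega$. Using (H1), split $F=F^++F^-$, where

$$F^-(s,t)=s^\kappa t^\kappa F_<(1/s,1/t)$$

and $F^+$ contains the transformed terms with $m\ge0$. Define

$$X(s)=\max\big(\xi^2,\ u^2/|s|^2\big).$$

For $u\le1$, both $\mathrm{Re}(1/s)$ and its reciprocal are at most $1+X(s)/u$. Therefore, for $u,v\le1$ and $|\xi|,|\xi'|\le2$, (H2) gives

$$|F|\le K\exp2\pi\big[\alpha^2X(s)/u+\beta^2X(t)/v\big],\tag{8}$$

$$|F^+|\le K\exp2\pi\big[\alpha^2X(s)/u+\beta^2\xi'^2/v\big],\tag{9}$$

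$$|F^-|\le K\exp2\pi\big[\alpha^2\xi^2/u+\beta^2X(t)/v\big].\tag{10}$$

For (9), note that terms with $m\ge0$ only grow in modulus if $\mathrm{Re}(1/t)$ is replaced by $\min(\mathrm{Re}(1/t),1)$. The same argument gives (10), since by (H3) all terms of $F_<$ have $n\ge0$.

## 4.2 Proof of Theorem 1

**Lemma 1.** *Fix $\Omega<1$ and $\epsilon>0$. For small $\zeta$ and all $|\omega|\le\Omega$,*

$$|g(\zeta+i\omega)|\le\exp\Big(2\pi\big[(\alpha+|\omega|\beta)^2+\epsilon\big]/\zeta\Big).$$

*Proof.* By complex conjugation we may take $\omega\ge0$. We say that a contribution has exponent $e$ if it is $O(e^{2\pi e/\zeta})$. In Eq. (7), choose

$$u=\frac{\alpha\zeta}{\alpha+\beta},\qquad \frac{\omega-1}2\le\xi\le\frac{\omega+1}2 .$$

Then $\xi'=\omega-\xi$ runs over the same interval. Fix a small $\delta<(1-\Omega)/2$, and put $\omega_1=\omega+\delta$.

Consider $F^+$. For $|\xi|\ge\delta$ and small $\zeta$ we have $X(s)=\xi^2$, so (9) gives the exponent $(\alpha+\beta)(\alpha\xi^2+\beta\xi'^2)$. This is convex in $\xi$, and its value at the endpoints is at most

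$$\tfrac14(\alpha+\beta)\big[\alpha(1+\omega)^2+\beta(1-\omega)^2\big]\le(\alpha+\omega\beta)^2 .\tag{11}$$

Inequality (11) holds because the right side minus the left is concave in $\omega$ and non-negative at $\omega=0$ and $\omega=1$.

For $|\xi|\le\delta$, make a rectangular detour to $u_1=\alpha\zeta/(\alpha+\omega_1\beta)$. On its vertical side $X(s)\le1$ and $|\xi'|\le\omega_1$, so the exponent is at most $(\alpha+\omega_1\beta)^2$. On the horizontal sides, the bracket in (9) is $\alpha^2\delta^2/u+\beta^2\xi'^2/(\zeta-u)$. This is convex in $u$, so it is bounded by its values at the corners.

Treat $F^-$ separately, using (10) and the mirror-image detour around $\xi'=0$. That detour has exponent $(\beta+\omega_1\alpha)^2\le(\alpha+\omega_1\beta)^2$. Taking $\delta$ small proves the lemma. ∎

The sum in (5) equals $\int\hat\phi(\omega)\,e^{2\pi Nz}g(z)\,d\omega$. Lemma 1, with the stated value of $\zeta$, now gives (5).

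It remains to prove optimality. In the $O(16)\times O(16)$ string, $\kappa=4$ and the only negative left-moving level is $n=-1$. Its tower is $f=\vartheta_2^4/2\eta^{12}$, which has period $i$ and obeys $f(w)\sim\frac12w^4e^{2\pi\beta^2/w}$ as $\mathrm{Re}(1/w)\to\infty$.

Take $\omega=1/j$ with $j\ge2$. Within $F^+$, only the terms with $n=-1$ need the detour. Since $\alpha>\beta$, inequality (11) is strict, and for small $\delta$ the bound on $F^-$ is also strictly below $(1+\beta/j)^2$. The same is true on the horizontal sides of the detour, and on its vertical side for $|\xi|\ge u_1$, where $X(s)\le\frac12$.

On the remaining segment, put $t=i/j+t_1$. Then $1/t=-ij+w$, with $1/w=1/(j^2t_1)-i/j$. The integrand $s^4t^4e^{2\pi/s}f(1/t)$ is therefore asymptotic to a nonzero constant times

$$(st_1)^4\exp2\pi\Big[\frac1s+\frac{\beta^2}{j^2t_1}\Big],\qquad s+t_1=\zeta .$$

This has a nondegenerate saddle at $s=\zeta/(1+\beta/j)$, which is the maximum on the vertical line through it. Hence

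$$\zeta\log|g(\zeta+i/j)|\to2\pi(1+\beta/j)^2 .$$

The supremum of the left side of (5) over $\|\hat\phi\|_1\le1$ equals $e^{2\pi N\zeta}\max_{|\omega|\le\Omega}|g(\zeta+i\omega)|$. The exponent in (5) is thus attained at $\Omega=1/j$. ∎

# 5 Deriving the Oscillations

From now on the string is heterotic, so $\alpha=1$. We shall show that $g(z)$ near $z=i$ is a sum over the off-shell states with $m<0$, and that these contribute with nearly aligned phases.

## 5.1 Two Preliminary Facts

First, there are many such states.

**Lemma 2.** *If $0<\beta'<\beta_0$, then for small $u$,*

$$\sum_{m<-\beta'^2}\ \sum_na_{mn}e^{-2\pi nu}\ge c\,u^\kappa e^{2\pi/u}.$$

*Proof.* Fix $t\ge1$. By (H1) and dominated convergence,

$$u^{-\kappa}e^{-2\pi/u}F(u,t)\to t^\kappa f(1/t)\qquad(u\to0).$$

By (H2) at $v=1$, the terms with $m\ge-\beta'^2$ contribute at most $Ke^{2\pi\beta'^2t}$ to the left side, with $K$ independent of $t$. By Eq. (3), we can choose $t$ so that $t^\kappa|f(1/t)|>2Ke^{2\pi\beta'^2t}$. The other terms must make up the difference. They are positive, and for each of them $e^{-2\pi mt}\le e^{2\pi\beta^2t}$. ∎

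Second, put $s=i+p$ and $p'=p/(1-ip)$. Then $1/s=-i+p'$ and $1/p'=1/p-i$. Since $n-m\in\mathbb Z$,

$$F^-(i+p,t)=(i+p)^\kappa\,t^\kappa\,F_<(p',\,1/t-i).\tag{12}$$

## 5.2 Proof of Theorem 2

Set

$$T=\sqrt N,\qquad u=1/T,\qquad v=\beta/T,\qquad \zeta=u+v,\qquad E=e^{(C-\pi\lambda)T}.$$

We call a quantity *negligible* if it is $O(Ee^{-cT})$. Our starting point is the Gaussian integral

$$\rho_W(N)=\int_{-\infty}^\infty e^{\pi W^2z^2+2\pi Nz}g(z)\,d\omega .\tag{13}$$

The factor multiplying $g$ has modulus $O(e^{2\pi(1+\beta)T-\pi\lambda T\omega^2})$.

*Step 1: only $\omega\approx\pm1$ matters.* Fix a small $\delta>0$. By (H2), $|g|\le Ke^{2\pi(1+\beta)T}$, so the range $|\omega|\ge1+\delta$ is negligible.

For $|\omega|\le1-\delta$, use Lemma 1 together with $(1+|\omega|\beta)^2\le(1+\beta)(1+\beta\omega^2)$. The integrand of (13) is then at most

$$E\,e^{-\pi(2\beta-\lambda)(1-\omega^2)T+o(T)},$$

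which is negligible because $\lambda<2\beta$. The ranges near $\omega=1$ and $\omega=-1$ give complex conjugate results, so we study the first.

*Step 2: reduction to a small box.* Insert Eq. (7), with $s=i+p$, $p=u+i\sigma$ and $t=v+i\xi'$. The integration region is $|\xi'|\le\frac12$, $|\sigma+\xi'|\le\delta$. Every point of it outside the box

$$|\sigma|\le u,\qquad|\xi'|\le v$$

falls under one of two cases.

- If $|\xi'|\ge v$ and $\sigma\le2\delta$, then (8) gives $|F|\le Ke^{2\pi T[(1+2\delta)^2+\beta/2]}$.
- If $|\sigma|\ge u$ and $\xi'\le2\delta$, apply (8) to $F(i+p,t)=F(p,t+i)$. This gives $|F|\le Ke^{2\pi T[1/2+\beta(1+2\delta)^2]}$.

Both cases are negligible for small $\delta$. Inside the box, (9) gives $|F^+|\le Ke^{2\pi T}$, which is negligible too. We are left with $F^-$ on the box, given by Eqs. (12) and (1).

*Step 3: the dominant terms.* Write $r_j=\varrho_jN$. For small $\epsilon>0$, call a term of $Q$ *central* if

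$$|\varrho_j-(1-\gamma)|\le\epsilon,\qquad\mu_j\ge\beta^2-\epsilon .$$

By (H2) and Eq. (2),

$$Q(u_1,w)\le Ke^{2\pi[(1-\gamma)/u_1+\beta^2w]}\qquad(u_1\le1\le w).\tag{14}$$

Put $Q_*=e^{2\pi T(1-\gamma+\beta)}$. Since the model is saturated, Lemma 2 applies for every $\beta'<\beta$. Together with (14), it gives

$$Q(u,1/v)=Q_*e^{o(T)}.\tag{15}$$

The non-central terms contribute only $O(Q_*e^{-cT})$ to this sum. Those with $\mu_j<\beta^2-\epsilon$ total at most $e^{2\pi(\beta^2-\epsilon)/v}Q(u,1)$. For those with $\pm(\varrho_j-1+\gamma)>\epsilon$, compare with $Q(x/T,1/v)$ at $x=1\mp d$. By (14), their total is at most

$$KQ_*\exp2\pi T\big[(1-\gamma)(1/x-1)+(1-\gamma\pm\epsilon)(x-1)\big]=KQ_*\,e^{2\pi T[-\epsilon d+O(d^2)]}.$$

This is exponentially smaller than $Q_*$ for small $d>0$. The same bounds hold if $u$ is replaced by $u(1+O(u))$.

On the box we have $\mathrm{Re}\,p'=u(1+O(u))$, $\mathrm{Re}(1/t)\le1/v$ and $|P(p')|\le Ke^{2\pi\gamma T}$. The non-central terms therefore contribute negligibly to (13).

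*Step 4: the phase.* For a central term, put $p=x/T$ and $t=y/T$. Using Eq. (2) and $p'=p+ip^2+O(T^{-3})$, its contribution to (13) is

$$\frac{b_j\,e^{-\pi\lambda T}}{T^{2+2\kappa}}\,e^{2\pi i(N+\kappa/4-\gamma-\mu_j)}\int_{1-i}^{1+i}\frac{dx}{i}\int_{\beta-i\beta}^{\beta+i\beta}\frac{dy}{i}\,(xy)^\kappa\,e^{2\pi T\Phi_j}\,e^{2\pi i[\lambda(x+y)-\varrho_jx^2]}\big(1+O(T^{-1})\big),$$

where

$$\Phi_j(x,y)=(1-\varrho_j)x+\frac\gamma x+y+\frac{\mu_j}y .$$

The saddle lies at

$$x_j=\sqrt{\gamma/(1-\varrho_j)}=1+O(\epsilon),\qquad y_j=\sqrt{\mu_j}=\beta+O(\epsilon).$$

Move both contours to the vertical lines through it. On the connecting segments, $\mathrm{Re}\,\Phi_j$ lies below its saddle value by a fixed amount. Laplace's method then gives, uniformly in $j$,

$$b_jw_j\,e^{2\pi i[N+\kappa/4-\beta^2+\lambda(1+\beta)]}\big(1+O(\epsilon)+o(1)\big).\tag{16}$$

Here $w_j$ is positive, and lies within constant factors of $T^{-3-2\kappa}e^{-\pi\lambda T+2\pi T\Phi_j(x_j,y_j)}$. In the phase we used $\gamma+\varrho_jx_j^2=1+O(\epsilon)$. Thus all central terms have the same phase, up to $O(\epsilon)$.

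*Step 5: the amplitude.* Let $A_\lambda=2\sum b_jw_j$, summed over central terms. We have

$$0\le\Phi_j(1,\beta)-\Phi_j(x_j,y_j)\le K\epsilon^2,\qquad e^{2\pi T\Phi_j(1,\beta)}=e^{2\pi T(1+\beta+\gamma)}e^{-2\pi(r_ju-\mu_j/v)} .$$

Equation (15) therefore gives $A_\lambda\le Ee^{o(T)}$. For any fixed $\epsilon_1\le\epsilon$, the terms that are central with tolerance $\epsilon_1$ carry almost all of (15). Hence $A_\lambda\ge Ee^{-K\epsilon_1^2T-o(T)}$. Since $\epsilon_1$ is arbitrary, $A_\lambda=Ee^{o(T)}$, and this dominates every negligible term.

Sum (16), add the complex conjugate, and let $\epsilon$ tend to zero slowly with $T$. The result is Eq. (6). ∎

## 5.3 Proof of Theorem 3

Choose $0<\lambda<\min(2\beta,\epsilon/9)$, and set $W^2=\lambda\sqrt N$ and $R=2\lambda\sqrt N$. We may assume $2L>\epsilon\sqrt N$. Apply Theorem 2 with this fixed $W$ at the points $x\in[N+R,N+L-R]$. The cosine takes the values $\pm1$ alternately at $J\ge2L-4R-O(1)$ of these points, and there

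$$|\rho_W(x)|\ge e^{C\sqrt x-\pi\lambda\sqrt N-o(\sqrt N)} .\tag{17}$$

By (H2), $\sum_n|a_{nn}|e^{-2\pi\zeta(n-x)}\le Ke^{C\sqrt x}$ for $\zeta=(1+\beta)/\sqrt x$. The levels outside $[N,N+L]$ thus contribute at most $Ke^{C\sqrt x-4\pi\lambda\sqrt N}$ to $\rho_W(x)$. We may delete them without changing the signs or the bound (17).

Let $M(x)$ be the cumulative net count of the remaining levels, which are finite in number. Put $\Delta=e^{(C-\epsilon)\sqrt N}$. To remove small fluctuations we use the standard "play" construction. Define a step function $\tilde M$ which starts at zero and, at each level, moves by the least amount needed to stay within $\Delta/2$ of $M$.

Integration by parts shows that replacing $dM$ by $d\tilde M$ changes the Gaussian average by at most $\Delta/W$. By (17), the average of $d\tilde M$ still alternates at our $J$ points. Up to a positive factor, this average is a finite sum of real exponentials in $x$ whose coefficients have the signs of the jumps of $\tilde M$. By Descartes' rule of signs [13], such a sum has no more real zeros than its coefficients have sign changes. The jumps therefore form at least $J$ maximal runs of constant sign.

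Let $y_k$ be the position of the last jump in the $k$th run. After an upward jump $M=\tilde M+\Delta/2$, and after a downward jump $M=\tilde M-\Delta/2$. The net counts on the intervals $(y_{k-1},y_k]$ thus alternate in sign and exceed $\Delta$ in magnitude. There are at least $J-1\ge2L-\epsilon\sqrt N$ such intervals. ∎

## 5.4 Proof of Theorem 4

Here we take $\beta^2=\frac12$ and write $\mu=-m$. Define $\theta$ by

$$4\pi\theta=\limsup_{N\to\infty}\frac1{\sqrt N}\log\sum_{m<0,\ n\le N}a_{mn}e^{4\pi\sqrt{\mu n}} .$$

By (H2), the number of states with $m<0$ and $n\le N$ is at most $Ke^{4\pi\sqrt N}$, so $\theta\le1+\beta$. By Lemma 2, the states with $\mu>\beta'^2$ cannot have a growth exponent below $4\pi$. Hence $\theta\ge1+\beta_0$, and in particular $\theta^2>\frac32$.

*Step 1: the dominant terms.* Put $\nu=\zeta\sqrt n$ and

$$B_{mn}=a_{mn}\exp\Big[\frac{2\pi}\zeta\big(2\nu\sqrt\mu-\nu^2\big)\Big].$$

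Take $\zeta=\theta/\sqrt N$ along a sequence realizing the upper limit. Then

$$\sum_{m<0}B_{mn}\ge e^{(2\pi\theta^2-o(1))/\zeta}.$$

We again say that a contribution has exponent $e$ if it is $O(e^{2\pi e/\zeta})$. Call a term *central* if $|\nu-\theta|\le\epsilon$ and $\sqrt\mu\ge\theta-1-\epsilon$. By the definition of $\theta$, the terms violating the first condition have total exponent at most $\theta^2-\epsilon^2+o(1)$. By the bound on the number of states, those violating the second have exponent at most $(\theta-\epsilon)^2+o(1)$. So the central terms dominate.

*Step 2: the integral at frequency one.* Evaluate $g(\zeta+i)$ from Eq. (7), with $v=\zeta/3$ and $-R\zeta\le\xi'\le1-R\zeta$, where $R$ is a large constant. For $\xi'\ge R\zeta$ we have $X(s)+X(t)\le1+2/R^2$, so (8) gives the exponent $\frac32+3/R^2$. For $|\xi'|\le R\zeta$, (9) shows that $F^+$ has exponent $\frac32$. Both are below $\theta^2$.

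In the remaining integral of $F^-$, use Eq. (12) with $t=\zeta y$. Fix a small $\nu_1>0$. Terms with $\nu\le\nu_1$ or $\nu\ge4$ can be bounded on the original contour. Including the number of states, their exponent is at most $\frac32+2\nu-\frac23\nu^2(1-o(1))$, which is again below $\theta^2$. Every other term contributes

$$a_{mn}\,i^\kappa\zeta^{\kappa+1}\int_{1/3-iR}^{1/3+iR}\frac{dy}i\,y^\kappa\,e^{2\pi\Psi(y)/\zeta}\,e^{-2\pi i[\nu^2(1-y)^2+\mu]}\big(1+O(\zeta)\big),$$

where $\Psi(y)=-\nu^2(1-y)+\mu/y$.

Move its contour to $\mathrm{Re}\,y=y_1\equiv\max(\sqrt\mu/\nu,\epsilon_1)$, with $\epsilon_1\ll\epsilon^2$. We take $R\ge1/\nu_1$, so that $y_1\le R$. On the new vertical line,

$$\mathrm{Re}\,\Psi\le\Psi(y_1)\le2\nu\sqrt\mu-\nu^2+16\epsilon_1 .$$

On the connecting segments,

$$\mathrm{Re}\,\Psi\le-\nu^2\big(1-\max(\tfrac13,y_1)\big)+\frac\mu{2R}.$$

If $y_1\le\frac13$, these segments have total exponent at most $\frac32+1/R$. Otherwise the last bound is at most $\Psi(y_1)-\mu/(2y_1)$. It follows that the non-central terms are exponentially smaller than $\sum B_{mn}$.

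For a central term, $y_1=\sqrt\mu/\nu$ is the saddle. Its contribution is a positive factor, bounded above and below, times

$$i^\kappa\zeta^{\kappa+3/2}B_{mn}\,e^{-2\pi i[(\nu-\sqrt\mu)^2+\mu]}\big(1+o(1)\big).$$

*Step 3: the phases cannot cancel.* For central terms,

$$(\nu-\sqrt\mu)^2+\mu=\frac{\theta^2}2+2\Big(\sqrt\mu-\frac\theta2\Big)^2+O(\epsilon).$$

Since $\theta-1-\epsilon\le\sqrt\mu\le1/\sqrt2$ and $\theta>1.22$, we have $|\sqrt\mu-\theta/2|<0.4$ for small $\epsilon$. All the phases therefore lie in an arc of less than a third of a turn. Along our sequence this gives

$$|g(\zeta+i)|\ge e^{(2\pi\theta^2-o(1))/\zeta}.\tag{18}$$

By contrast, Lemma 1 gives $|g(\zeta)|\le e^{(2\pi+o(1))/\zeta}$.

*Step 4: both signs occur.* Suppose that, for some $1<\theta'<\theta$ and all large $N$, every interval $I\subset[N,N+1]$ has $\mathcal N(I)\ge-e^{4\pi\theta'\sqrt N}$. Let $M$ be the cumulative net count and $M^*$ its running maximum. Then

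$$0\le M^*(x)-M(x)\le K(1+x)e^{4\pi\theta'\sqrt x}.$$

Let $g^*$ be the Laplace transform of the positive measure $dM^*$. Integration by parts shows that $g^*-g$ is at most $e^{(2\pi\theta'^2+o(1))/\zeta}$ in modulus at both $\zeta$ and $\zeta+i$. But positivity gives $|g^*(\zeta+i)|\le g^*(\zeta)$, which contradicts (18).

Large fermionic surpluses must therefore occur. Applying the last step to $-a_{nn}$ gives large bosonic surpluses. ∎

# 6 Conclusions and Applications

Misaligned supersymmetry does not require a decomposition into sectors. The cancellation holds for actual local sums over states in every tachyon-free critical closed string. In the heterotic string, a lower bound on the oscillation follows as well, because the off-shell states that drive it are all bosons.

These results constrain supersymmetry breaking quantitatively. Since $\alpha'M^2=4n$, Theorem 3 implies that in a saturated model any mass interval of fixed width $\delta M$ contains at least $(1-o(1))\,\alpha'M\,\delta M$ alternations at large $M$. A proposed spectrum in which either bosons or fermions dominate throughout such intervals is excluded. Theorem 2 further shows that, among saturated models with $\beta^2=\frac12$, varying the moduli can change neither the asymptotic period nor the phase.

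Our results also have limits. For unsaturated models we have proved oscillation only under the hypothesis of Theorem 4, and only along a sequence of levels. We do not know whether the alternation rate of Theorem 3 holds there. For Type II strings the positivity in Eq. (1) fails, and only Theorem 1 applies. Finally, all of our statements concern the free string spectrum, and extending them to interacting strings remains open.
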